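# Extended and Non-Extended Electrons on the Square Fibonacci Tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the degenerate product states of the off-diagonal tight-binding Hamiltonian on the square Fibonacci tiling can be combined into extended eigenfunctions. At strong coupling we prove that they cannot, at any energy. At weak coupling we prove that they can, at almost every energy, whenever the ratio of vertical to horizontal hopping avoids a set of small Hausdorff dimension. For ratio exactly one, existence is proved assuming absolutely continuous spectrum. Bloch waves occur at no nonzero coupling.

## 1. Wave Functions in Separable Quasicrystals

The trace map has given a detailed picture of the Fibonacci chain [1,2], and separable models carry part of that picture into two dimensions. Ilan, Liberty, Even-Dar Mandel and Lifshitz [3] observed that at weak coupling the bands of the square Fibonacci tiling merge, although its product eigenfunctions remain critical. They conjectured that linear combinations of degenerate products are extended, and argued that this holds at $E=0$ for every coupling. Their argument changes basis in each factor separately, which creates cross terms of nonzero energy. The estimate of spatial extent was later acknowledged to be incorrect [5].

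Subsequent work on the conjecture has been mostly numerical. It produced zero modes extended along one diagonal [4], and then widely spread combinations of degenerate or nearly degenerate states on finite approximants [5,6]. Some of the latter look like Bloch waves at strong coupling.

The rigorous results concern energies. The spectrum is an interval at weak coupling [7]. In the diagonal model, the density of states is absolutely continuous for almost every pair of small couplings [8], and it can be singular on a spectrum of positive measure [9]. To our knowledge, no earlier theorem decides whether extended eigenfunctions exist in any regime of this model. We show that the answer depends on the coupling.

## 2. Electrons and Their Extent

Let $\tau=(1+\sqrt5)/2$ and $\alpha=1/\tau$, and fix $t>0$, $t\ne1$. The bond $(n-1,n)$ is long, with $t_n(\theta)=t$, if $n\alpha+\theta \bmod 1\in[1-\alpha,1)$. Otherwise it is short, with $t_n(\theta)=1$. Put
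$$(J_\theta\psi)(n)=t_{n+1}\psi(n+1)+t_n\psi(n-1),\qquad H=J_{\theta_1}\otimes I+\sigma\, I\otimes J_{\theta_2},$$
where $\sigma>0$. The model of [3] is $\sigma=1$. The spectrum $\Sigma$ and the integrated density of states $N$ of $J_\theta$ do not depend on $\theta$. We measure the coupling by
$$\lambda=|t-1/t|,\qquad \rho=\min(t,1/t).$$

For a nonzero function on a square $\Lambda$, define the participation ratios
$$P_\Lambda=\frac{(\sum|\Psi|^2)^2}{|\Lambda|\sum|\Psi|^4},\qquad Q_\Lambda=\frac{(\sum|\Psi|)^2}{|\Lambda|\sum|\Psi|^2}.$$
Hölder's inequality gives $P_\Lambda\le Q_\Lambda\le1$.

Let $\Lambda_L=[-L,L]^2\cap\mathbb Z^2$. We call $\Psi$ *extended of order $q$* if $|\Lambda_L|^{-1}\sum_{\Lambda_L}|\Psi|^r$ has a finite positive limit for $r=1,\dots,q$. For $q\ge2$ this gives $Q_{\Lambda_L}$ a positive limit, and for $q\ge4$ it does the same for $P_{\Lambda_L}$.

We call $\Psi$ a *superposition at energy $E$* if, on every finite square, it is a linear combination of products $\psi(n_1)\psi'(n_2)$ of one-dimensional solutions with energies $x,y\in\Sigma$ and $x+\sigma y=E$. Such a function solves $H\Psi=E\Psi$.

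**Theorem 1 (strong coupling).** *There is $\rho_0>0$ such that, for $\rho\le\rho_0$ and every $\sigma>0$, there are $\gamma>0$ and $C'<\infty$ with the following property. Let the phases and $E\in\mathbb R$ be arbitrary. Let $\Lambda$ be a square of side $L$, and let $\Lambda^\circ$ consist of its sites whose four neighbors lie in $\Lambda$. If $\Psi\neq0$ and $\|(H-E)\Psi\|_{\ell^2(\Lambda^\circ)}\le\Delta\|\Psi\|_{\ell^2(\Lambda)}$, then*
$$P_\Lambda\le Q_\Lambda\le C'(\Delta+L^{-1/2})^{\gamma}.$$

With $\Delta=0$, this excludes extended eigenfunctions at every energy, including $E=0$ in the model of [3]. It applies to approximants with any boundary condition. It also shows that combinations of nearly degenerate states lose their extent as the energy window shrinks.

**Theorem 2 (extended states).**

*(a) Let $t,\sigma$ be arbitrary, and let $V_\theta(E)$ be the density of the absolutely continuous part of the spectral measure of $H$ at the origin. For Lebesgue-almost every $E$ with $\int V_\theta(E)\,d\theta>0$, and almost every $\theta=(\theta_1,\theta_2)$, there is a superposition at energy $E$ that is extended of order 2.*

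*(b) There are absolute constants $\lambda_0,C_*>0$ such that the following holds for $0<\lambda\le\lambda_0$, with $\epsilon=C_*\lambda^{1/4}\log(1/\lambda)$. Given an integer $q\ge4$, let $\sigma$ avoid an exceptional set of Hausdorff dimension at most $q\epsilon$. Then, for almost every $E$ with respect to the density of states of $H$, and almost every $\theta$, there is a superposition at energy $E$ that is extended of order $q$.*

**Theorem 3 (no Bloch waves).** *Let $t\ne1$, and let $\sigma,\theta,E$ be arbitrary. If $H\Psi=E\Psi$ and $\sup_L|\Lambda_L|^{-1}\sum_{\Lambda_L}|\Psi|^2<\infty$, then*
$$|\Lambda_L|^{-1}\sum_{\mathbf n\in\Lambda_L}e^{-i\mathbf k\cdot\mathbf n}\Psi(\mathbf n)\to0\qquad\text{for every }\mathbf k\in\mathbb R^2.$$
*In particular, no eigenfunction with positive mean square is almost periodic, even in the sense of Besicovitch.*

The proofs use standard properties of Fibonacci sequences [11]. Let $u_0$ be a short bond, $u_1$ a long bond, and $u_{k+1}=u_ku_{k-1}$. The length of $u_k$ is the Fibonacci number $F_k$.

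- **(F1)** Every block of length $n$ occurs in every block of length $Cn$. The cube $u_k^3$ occurs for $k\ge3$. Every prefix of $u_k$ is a concatenation of words $u_j$ with strictly decreasing indices $j\geq1$.
- **(F2)** The rare letter is isolated, and successive rare letters are separated by one or two frequent letters. Cutting before, or after, each occurrence of a chosen letter gives two kinds of blocks. These again form a Fibonacci sequence, in which the longer block is the frequent one.

We regard a symmetric tridiagonal matrix as a sum of $2\times2$ blocks, one per bond, and attach a transfer matrix to each block:
$$\begin{pmatrix}a&-h\\-h&b\end{pmatrix}\ \longmapsto\ \frac1h\begin{pmatrix}a&1\\ab-h^2&b\end{pmatrix}.\tag{1}$$
These matrices propagate the vector $(\psi(n),\,b\psi(n)-h\psi(n-1))$ of a null solution, where $b,h$ belong to the bond on the left of $n$. For $x-J_\theta$ we take $a=x$, $b=0$, $h=t_n$.

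Let $M_k$ be the product along $u_k$, and let $z_k=\operatorname{tr}M_k$. Then $M_{k+1}=M_{k-1}M_k$ and $z_{k+2}=z_{k+1}z_k-z_{k-1}$. For $A,B\in SL_2(\mathbb R)$, the quantity
$$-\det(AB-BA)=(\operatorname{tr}A)^2+(\operatorname{tr}B)^2+(\operatorname{tr}AB)^2-\operatorname{tr}A\operatorname{tr}B\operatorname{tr}AB-4\tag{2}$$
is unchanged when either matrix is replaced by $AB$ or $BA$. It equals $\lambda^2$ for the two bond matrices, and hence for $M_k,M_{k+1}$.

Below, $C$, $O(\cdot)$ and $\asymp$ involve absolute constants. The symbol $\lesssim$ allows dependence on $t$ and $\sigma$.

## 3. Removing Sites

The decomposition into atoms and molecules is due to Niu and Nori and to Kalugin, Kitaev and Levitov [12]. Its perturbative consequences for wave functions are developed in [13], and exact decimation appears in [14]. We need a version whose errors do not accumulate.

Let $\mathcal M$ be tridiagonal, and remove runs of sites of bounded length on which its blocks are uniformly invertible. The Schur complement $\mathcal M'$ on the kept sites is tridiagonal, and is invertible exactly when $\mathcal M$ is. Each run is replaced by one bond, whose transfer matrix is the product of those it replaces. The *interpolation matrix* $d$ extends a function on the kept sites to one satisfying $\mathcal M\psi=0$ at the removed sites.

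A *cluster chain* has two kinds of bonds in Fibonacci order, each carrying a fixed block. The strong bonds have $|h|=s$ and the weak bonds have $|h|=w$. We require that

1. $\rho/2\le w/s\le2\rho$;
2. all diagonal entries lie within $C_0w$ of one of them, denoted $e$;
3. the invariant (2) of the two transfer matrices equals $\lambda^2$.

The strong bonds join the sites into clusters. If strong bonds are rare, the clusters are *atoms* and *molecules*, of sizes 1 and 2, and we take $e$ to be the entry at an atom. Otherwise the sizes are 2 and 3. By (F2), the larger cluster is the frequent one.

The adjacency eigenvalues for sizes $1,2,3$ are $\{0\}$, $\{\pm1\}$ and $\{0,\pm\sqrt2\}$. The matrix $x-J_\theta$ is a cluster chain.

**Lemma 4.** *For a suitable absolute $C_0$ and small $\rho$, let $\mathcal M$ be a non-invertible cluster chain. Then $e=\nu s+O(w)$, where $\nu$ is an adjacency eigenvalue of exactly one kind of cluster, which we call resonant. Put $r=0$ if it is the larger kind and $r=1$ otherwise. Keep only the left end of each resonant cluster. Then:*

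*(a) $\mathcal M'$ is a non-invertible cluster chain of atoms and molecules, with $s'\asymp\rho^{r+1}s$.*

*(b) The entries of $d$ from a kept site to its own cluster are $O(1)$, and have modulus $1+O(\rho)$ if that cluster is a molecule. All other entries are $O(\rho)$.*

*(c) The number of positive eigenvalues of each removed block is determined by $\nu$ and the kind of run.*

*Proof.* Up to signs, $\mathcal M$ is within $(C_0+2)w$ in norm of the direct sum of the matrices $e-s\,(\text{cluster adjacency matrix})$. Non-invertibility therefore gives $\nu$.

Let $\ell$ be the resonant size. A removed run consists of the rest of a resonant cluster, followed by $r$ or $r+1$ clusters of the other kind. The longer run is the frequent one. All these pieces have size $\ell\pm1$, so $\nu$ is not an eigenvalue of any of them. Once $\rho$ is small in terms of $C_0$, their inverses are $O(1/s)$, with a constant independent of $C_0$. Expanding in the weak bonds that join the pieces proves (b) and (c). For a molecule, the leading coefficient has modulus $s/|e|=1+O(\rho)$.

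Up to sign, the new hopping across a run is the product of the old hoppings divided by the determinant of the run. A run with $j$ whole clusters involves $j+1$ weak bonds, so this hopping has modulus $\asymp s\rho^{j+1}$. Hence $s'\asymp s\rho^{r+1}$ and $w'\asymp s\rho^{r+2}$, and the strong bond is rare.

Next expand, in the weak bonds, the contribution of a run to the diagonal entry at either end. The terms with $i$ weak bonds total $O(s(C\rho)^i)$. For $i<2r+2$ they are the same for both kinds of run, because an excursion must cross $2r+2$ weak bonds to distinguish them. The new diagonal entries thus differ by $O(s\rho^{2r+2})=O(w')$. This constant is independent of $C_0$, and we choose $C_0$ to exceed it. Requirement 2 follows.

Let $\mathsf s,\mathsf w$ denote the old bonds. A cluster followed by a weak bond is $U=\mathsf s^i\mathsf w$ or $W=\mathsf sU$. The new bonds are $(W,WU)$ or $(UW,UWW)$. They arise from $(\mathsf s,\mathsf w)$ by replacements that preserve (2), which gives requirement 3.

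It remains to stop $w'/s'$ from drifting. Drop the primes. Let $e_0$ be the entry at an atom and $e_1,e_2$ the entries in a molecule. Non-invertibility gives $|e_0|\le2s$. Up to signs that do not affect (2), formula (1) gives
$$\operatorname{tr}A=\frac{e_0}{w},\qquad \operatorname{tr}B=\frac{e_1+e_2-e_0}{s},$$
$$Y:=\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}AB=\frac{s^2+w^2-(e_1-e_0)(e_2-e_0)}{sw}.$$
Here $Y=s/w+O(w/s)$, $\operatorname{tr}B=O(1)$, and $\operatorname{tr}A-Y\operatorname{tr}B=O(1)$. Consequently
$$\lambda^2=Y^2-4+(\operatorname{tr}B)^2+\operatorname{tr}A\,(\operatorname{tr}A-Y\operatorname{tr}B)=(s/w)^2+O(s/w).$$
Thus $s/w=\lambda+O(1)$, which gives requirement 1. ∎

For $x\in\Sigma$, apply the lemma to $x-J_\theta$ in steps $0,1,\dots,K$. The labels $\nu_0,\dots,\nu_K$ form the *path* of $x$. There are at most $5\cdot3^K$ paths, and we identify each with its Borel set of energies $\mathcal B\subset\Sigma$.

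The *type* $\omega$ of a path records only which kind of cluster was resonant at each step. It determines the kept sites. Let $j_i$ count the molecular steps among $1,\dots,i$, and put $m_i=2i-j_i$. The strong hopping after step $i$ satisfies
$$C^{-i}\rho^{m_i}\lesssim s_i\lesssim C^i\rho^{m_i}.\tag{3}$$

**Lemma 5.** *If $x,y\in\Sigma$ have the same path, then $|x-y|\lesssim C^K\rho^{m_K}$. If their paths first differ at step $i+1\ge1$, then $|x-y|\gtrsim C^{-i}\rho^{m_i}$. If they differ at step 0, then $|x-y|\gtrsim1$.*

*Proof.* Suppose the paths agree and $x<y$. Let $I$ be the run of original sites between two sites that are consecutive after step $K$. Inertia is additive under Schur complements. By Lemma 4(c), the restriction $J_I$ therefore has equally many eigenvalues below $x$ and below $y$, and so has none in $[x,y]$.

The final diagonal entry $e(z)$ equals $z$ minus positive multiples of corner entries of two such resolvents $(z-J_I)^{-1}$. Hence $e'(z)\ge1$ on $[x,y]$. Since $|e|\le2s_K$ at both endpoints, (3) gives the first claim.

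Now suppose the paths first differ at step $i+1$. Let $\mathcal M_i$ be the chain after step $i$, and let $D_i=d_0\cdots d_i$. Then $\|D_i\|\le C^{i+1}$, and the defining property of $D_i$ gives
$$\mathcal M_i(y)-\mathcal M_i(x)=(y-x)D_i(y)^{\mathsf T}D_i(x).$$
At both energies $e=\nu s_i+O(\rho s_i)$, but with different $\nu\in\{0,\pm1\}$. Therefore
$$|e(x)-e(y)|+|s_i(x)-s_i(y)|\ge\tfrac12\max\{s_i(x),s_i(y)\}.$$
The left side is at most $2C^{2i+2}|x-y|$, which proves the second claim. The third follows from $x=\nu_0s+O(w)$. ∎

Set
$$p=2\tau^{-2}=3-\sqrt5,\qquad 1-p=\tau^{-3},\qquad\beta=10^{-3}.$$
For a type with $j=j_K$, put $p_\omega=p^j(1-p)^{K-j}$.

**Lemma 6.** *For small $\rho$, each type $\omega$ has a set $X_\omega\subset\mathbb Z$ that occupies a fraction $\lesssim e^{\beta^2K}p_\omega$ of every interval of length at least $\tau^{3K}$. Every path $\mathcal B$ of that type satisfies*
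$$\|1_{X_\omega^c}\,1_{\mathcal B}(J_\theta)\|\lesssim\tau^{3K/2}e^{-4K}.$$

*Proof.* The lengths of the two bonds, in original sites, are consecutive Fibonacci numbers. A molecular step raises their indices by 2 and an atomic step by 3. The final kept sites therefore have spacing $\asymp\tau^{2j+3(K-j)}$.

Lemma 4(b) gives entrywise bounds $|d_i|\le\bar d_i$, with $\bar d_i$ depending only on the type and connecting each removed site only to its two kept neighbors. Put $\bar D=\bar d_0\cdots\bar d_K$ and $\zeta=\beta^2/8$. Subadditivity of $x\mapsto x^\zeta$ gives, for each kept site $n'$,
$$\sum_n\bar D(n,n')^\zeta\le C\,2^j(1+C\rho^\zeta)^K\le C\,2^je^{\beta^2K/2}.$$
Let $X_\omega$ consist of the sites $n$ with $\bar D(n,n')\ge e^{-4K}$ for some $n'$. It contains the kept sites, and each kept site accounts for at most $C2^je^{\beta^2K}$ of its elements. Dividing by the spacing proves the density bound.

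Let $n$ lie between consecutive kept sites $n'<n''$, and let $c_n'(x),c_n''(x)$ be its interpolation coefficients. Cramer's rule on the run between $n'$ and $n''$ remains valid with $J_\theta$ in place of $x$. Its determinant does not vanish on $\mathcal B$. Thus every $\psi$ in the range of $1_{\mathcal B}(J_\theta)$ satisfies
$$\psi(n)=(c_n'(J_\theta)\psi)(n')+(c_n''(J_\theta)\psi)(n'').$$
For $n\notin X_\omega$, both coefficients are at most $e^{-4K}$ in modulus on $\mathcal B$. They depend only on the kind of run and on $n-n'$, which leaves $O(\tau^{3K})$ possibilities. For each possibility, the sum of $|\psi(n)|^2$ over $n\notin X_\omega$ is at most $4e^{-8K}\|\psi\|^2$. Adding these bounds finishes the proof. ∎

## 4. Counting Resonances

Two factors are more restrictive than one because of the inequality
$$\kappa:=-p\log(2p)-(1-p)\log(1-p)=\sqrt5\log\tau-2p\log2>0.016.\tag{4}$$
It says that $p\log2/(\sqrt5\log\tau)\approx0.492$ is less than $1/2$. This number is the leading-order fractal dimension of a typical one-dimensional wave function found in [13].

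**Proposition 7.** *Let $\rho$ be small, and put $\eta=\rho^{2K}$. For every $E$ there is a set $X\subset\mathbb Z^2$ that occupies a fraction $\lesssim e^{-\beta^2K}$ of every square of side at least $\tau^{3K}$, such that*
$$\|1_{X^c}\,1_{[E-\eta,E+\eta]}(H)\|\lesssim2^{-K}.$$

*Proof.* We may assume $K$ is large. Call $\mathcal B'$ a *partner* of $\mathcal B$ if $|x+\sigma y-E|\le\eta$ for some $x\in\mathcal B$ and $y\in\mathcal B'$. Let $X$ be the union of $X_\omega\times X_{\omega'}$ over the types of all such pairs. The two factors are constructed with phases $\theta_1$ and $\theta_2$.

A vector in the spectral window is the sum of its projections by $1_{\mathcal B}(J_{\theta_1})\otimes1_{\mathcal B'}(J_{\theta_2})$, over at most $25\cdot9^K$ such pairs. By Lemma 6, the norm in question is $\lesssim(9\tau^{3/2}e^{-4})^K\le2^{-K}$.

Call a type, or a path, *typical* if $|j_K-pK|\le\beta K$. Hoeffding's inequality gives $\sum p_\omega\lesssim e^{-2\beta^2K}$ over the atypical types. Pairs with an atypical member therefore contribute density $\lesssim e^{-\beta^2K}$.

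Fix a typical $\mathcal B$, and put $m=(2-p-\beta)K$. By Lemma 5, all its partners meet a single interval of length $\lesssim C^K\rho^m$. Two typical partners therefore agree at step 0. If they first differ at step $i+1$, then
$$m_i\le m_K-(K-i)\le m+2\beta K-(K-i).$$
The lower bound in Lemma 5 now gives $\rho^{-(K-i-2\beta K)}\lesssim C^{2K}$. For small $\rho$ and large $K$, this forces $K-i\le3\beta K$. Thus $\mathcal B$ has at most $3^{3\beta K+1}$ typical partners.

There are at most $5\binom Kj2^j$ paths with $j_K=j$. For typical types,
$$2^jp_\omega\le e^{(-\kappa+2\beta)K},\qquad p_{\omega'}\le e^{2.4\beta K}p_\omega.$$
Since $\sum_j\binom Kjp^j(1-p)^{K-j}=1$, the typical pairs contribute density
$$\lesssim\exp\big[(2\beta^2+3\beta\log3+2.4\beta+2\beta-\kappa)K\big]\le e^{(8\beta-\kappa)K}.$$
By (4), this is less than $e^{-\beta^2K}$. ∎

*Proof of Theorem 1.* Put $\Delta_L=\Delta+L^{-1/2}$, which we may assume is less than 1. Choose the largest $K$ with $\eta=\rho^{2K}\ge\Delta_L^{1/2}$. Then $\tau^{3K}\le L$. Define
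$$\chi(\mathbf n)=\min\{1,\ L^{-1/2}\operatorname{dist}(\mathbf n,\mathbb Z^2\setminus\Lambda^\circ)\}.$$
Since $\|[H,\chi]\|\lesssim L^{-1/2}$, we have $\|(H-E)\chi\Psi\|\lesssim\Delta_L\|\Psi\|$. The component of $\chi\Psi$ outside the spectral window therefore has norm $\lesssim\Delta_L^{1/2}\|\Psi\|$.

Let $X'$ consist of the sites of $\Lambda$ that lie in $X$ or have $\chi<1$. Proposition 7 gives
$$|X'|\lesssim(e^{-\beta^2K}+L^{-1/2})|\Lambda|,\qquad\|1_{\Lambda\setminus X'}\Psi\|\lesssim(2^{-K}+\Delta_L^{1/2})\|\Psi\|.$$
Applying Cauchy–Schwarz on $X'$ and on its complement yields $Q_\Lambda\lesssim e^{-\beta^2K}+\Delta_L$. This is the theorem, with $\gamma=\beta^2/(4\log(1/\rho))$. ∎

## 5. Rotating Transfer Matrices

We now take $\lambda$ small and show that the transfer matrices grow slowly at almost every energy.

We first recall Sütő's bound [2], in the form
$$|z_k|\le2+\lambda\qquad(x\in\Sigma,\ k\ge1).\tag{5}$$
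Since $z_0=x$ and $z_1=x/t$, these two traces cannot both exceed 2 in modulus on $\Sigma$. If a later consecutive pair does, then the first such pair satisfies
$$|z_k|,|z_{k+1}|>2,\qquad|z_kz_{k+1}|>2|z_{k-1}|.$$
This condition is open in $x$ and is propagated by the trace recursion. A neighborhood of $x$ then misses the spectra of all high approximants, so $x\notin\Sigma$ by strong convergence. Hence a trace exceeding 2 in modulus has both neighbors in $[-2,2]$, and solving (2) for it gives (5).

Lift the two bond matrices to maps of the angle variable by the Prüfer convention. Let $\vartheta_k$ be the rotation number of the resulting lift of $M_k$. With the appropriate orientation, oscillation theory [15] gives
$$\vartheta_k/F_k\to\xi(x):=\pi(1-N(x)).$$

**Lemma 8.** *For $x\in\Sigma$ and $k\ge1$, there is a basis of determinant one in which $M_k$ and $M_{k+1}$ are within $O(\sqrt\lambda)$ of rotations. The change $g_k$ from the $k$th basis to the next satisfies $\|g_k\|\le C\lambda^{-5/4}$. If $|\sin\vartheta_{k+1}|\ge\lambda^{1/4}$, then $\|g_k\|\le1+C\lambda^{1/4}$.*

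*Proof.* Put $A=M_k$ and $B=M_{k+1}$. The matrix $Z=AB-BA$ has eigenvalues $\pm\lambda$, and we diagonalize it. Since $\operatorname{tr}ZA=\operatorname{tr}ZB=0$,
$$A=\begin{pmatrix}a&b\\c&a\end{pmatrix},\qquad B=\begin{pmatrix}a'&b'\\c'&a'\end{pmatrix},\qquad bc'-b'c=\pm\lambda.$$
Rescale the basis so that $(b,b')$ and $(c,c')$ have the same maximum norm $m$. Then $2m^2\ge\lambda$.

If $|b|=m$, we have $(c,c')=(c/b)(b,b')+(0,\pm\lambda/b)$, and the case $|b'|=m$ is symmetric. Comparing norms gives
$$(c,c')=\pm(b,b')+O(\lambda/m).$$
With the minus sign, both matrices are within $O(\sqrt\lambda)$ of rotations. With the plus sign, one of $bc=a^2-1$ and $b'c'=a'^2-1$ is at least $m^2-O(\lambda)$. Then (5) gives $m=O(\sqrt\lambda)$, and both matrices are within $O(\sqrt\lambda)$ of $\pm I$.

The matrices $A$ and $B$ are also bounded in the next basis, because $M_k=M_{k+2}M_{k+1}^{-1}$. Conjugation by $g_k$ therefore sends the diagonal matrix units $(I\pm Z/\lambda)/2$ to matrices of size $O(\lambda^{-1})$. Each off-diagonal unit is obtained by placing $A$ or $B$ between these two and dividing by $\pm m$. Its image is $O(\lambda^{-5/2})$. The conjugation has norm $\|g_k\|^2$, so $\|g_k\|\le C\lambda^{-5/4}$.

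A lifted matrix within $O(\sqrt\lambda)$ of a rotation moves every angle by its rotation number plus $O(\sqrt\lambda)$. Thus $M_{k+1}$ is within $O(\sqrt\lambda)$ of the same rotation $\mathcal R$, through the angle $\vartheta_{k+1}$, in both bases. Let $g_-$ be the complex-antilinear part of $g_k$. Then
$$2|\sin\vartheta_{k+1}|\,\|g_-\|=\|g_k\mathcal R-\mathcal Rg_k\|\le C\sqrt\lambda\,\|g_k\|.$$
Since $\|g_k\|-\|g_k\|^{-1}=2\|g_-\|$, the last assertion follows. ∎

Let $\mu_\theta$ be the spectral measure of $J_\theta$ at the origin, so that $\int\mu_\theta\,d\theta=dN$.

**Proposition 9.** *There are compact sets $G_1\subset G_2\subset\cdots$ with $dN(G_j)\to1$ such that*
$$\mu_\theta(I\cap G_j)\le C_j|I|^{1-\epsilon}\tag{6}$$
*for all phases $\theta$ and all intervals $I$.*

*Proof.* The displacement estimate in the last proof gives
$$\vartheta_{k+2}=\vartheta_{k+1}+\vartheta_k+O(\sqrt\lambda).$$
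The errors $f_k=\vartheta_k-F_k\xi$ obey the same recursion and are $o(\tau^k)$. Each step multiplies $f_{k+1}+f_k/\tau$ by $\tau$, up to $O(\sqrt\lambda)$, so this combination must be $O(\sqrt\lambda)$. It follows that $\limsup|f_k|\le C\sqrt\lambda$.

Under $dN$, the variable $\xi/\pi$ is uniform on $[0,1]$. By Weyl's metric theorem, $F_k\xi$ is almost surely equidistributed modulo $\pi$. The indices with $|\sin\vartheta_k|<\lambda^{1/4}$ then have upper density $O(\lambda^{1/4})$. Lemma 8 gives, for $dN$-almost every $x$,
$$\limsup_{k\to\infty}\frac1k\sum_{i\le k}\log\|g_i\|\le C\lambda^{1/4}\log(1/\lambda).$$

By (F1), the matrix of a prefix of $u_k$ is a product of distinct $M_i$, applied in decreasing order of $i$. Pass to the highest basis needed and descend one level at a time. This bounds its norm by
$$C_x(1+C\sqrt\lambda)^k\prod_{i\le k}\|g_i\|^2.$$
Any block of $n$ bonds occurs in some $u_k$ with $F_k\le Cn$, and its matrix is a quotient of two prefix matrices. For a suitable $C_*$ and almost every $x$, all such matrices therefore have norm at most $C_x'n^{\epsilon/2}$. Let $G_j\subset\Sigma$ be the closed set on which this holds with $C_x'=j$.

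The passage to spectral measures is of a familiar kind [16]. Take $x\in G_j$, $\eta\le1$, and a unit vector $\psi$ spectrally supported in $[x-\eta,x+\eta]$. Put $f=(J_\theta-x)\psi$, so that $\|f\|\le\eta$. Variation of constants gives, for $1\le n\le m$,
$$|\psi(0)|\le Cj\,m^{\epsilon/2}\Big(|\psi(n)|+|\psi(n-1)|+\sum_{i=0}^{n}|f(i)|\Big).$$
Square, average over $n$, and take $m=\lceil1/\eta\rceil$. The result is $|\psi(0)|^2\le Cj^2\eta^{1-\epsilon}$. The supremum of the left side over $\psi$ is $\mu_\theta([x-\eta,x+\eta])$, which proves (6). ∎

## 6. Superposing Wave Functions

We superpose the degenerate products with Gaussian coefficients, in the spirit of Berry's random waves [17]. For a Borel set $G$, put $\Pi=1_G(J_{\theta_1})\otimes1_G(J_{\theta_2})$ and
$$\Gamma_{\theta,E}(\mathbf n,\mathbf n')=\lim_{\eta\to0}\frac1{2\eta}\langle\delta_{\mathbf n},1_{[E-\eta,E+\eta]}(H)\,\Pi\,\delta_{\mathbf n'}\rangle.$$
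By Lebesgue differentiation and Fubini's theorem, for almost every $E$ all these limits exist and are finite for almost every $\theta$. Write $V^G_\theta(E)=\Gamma_{\theta,E}(0,0)$.

**Lemma 10.** *Fix such an $E$ and an integer $q\geq2$. If $0<\int V_\theta^G(E)^{q/2}\,d\theta<\infty$, then for almost every $\theta$ there is a superposition at energy $E$ that is extended of order $q$.*

*Proof.* The kernel $\Gamma_{\theta,E}$ is real and positive semidefinite. Choose $\theta$ uniformly and, given $\theta$, let $\Psi$ be the centered Gaussian field with this covariance.

We first show that $\Psi$ is almost surely a superposition. Let $f$ be real, finitely supported, and orthogonal to all the products allowed at energy $E$. In one dimension, $\delta_n$ is a combination of $\delta_0$ and $\delta_1$ whose coefficients are the two fundamental solutions, evaluated at $J_\theta$. Hence
$$f=\sum_{i,j\in\{0,1\}}f_{ij}(J_{\theta_1}\otimes I,\ I\otimes J_{\theta_2})\,\delta_{(i,j)},$$
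where the polynomials $f_{ij}(x,y)$ vanish on $\{(x,y)\in\Sigma^2:x+\sigma y=E\}$. By compactness, they tend uniformly to zero on the part of $\Sigma^2$ where $|x+\sigma y-E|\le\eta$. Therefore
$$\|1_{[E-\eta,E+\eta]}(H)\,\Pi f\|^2=o(\eta),$$
and $\langle f,\Psi\rangle$ has variance zero. Apply this to a basis of such $f$ in each $\Lambda_L$.

Translating $\Gamma_{\theta,E}$ by $\mathbf n$ amounts to replacing $\theta$ by $\theta+\alpha\mathbf n$. The joint law of $(\theta,\Psi)$ is thus invariant under $\mathbb Z^2$. Moreover, $\mathbb E|\Psi(0)|^q$ is a positive multiple of the integral in the hypothesis. The pointwise ergodic theorem gives
$$|\Lambda_L|^{-1}\sum_{\Lambda_L}|\Psi|^r\to\mathbb E\big(|\Psi(0)|^r\mid\mathcal I\big)<\infty,\qquad r=1,\dots,q,$$
where $\mathcal I$ is the algebra of invariant events. These limits are almost surely positive on the event $\Psi(0)\ne0$, which has positive probability.

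The phases for which $\Psi$ is extended with positive conditional probability therefore form an invariant set of positive measure. The action on phases is ergodic, so this set has full measure. ∎

*Proof of Theorem 2.* For (a), take $G=\mathbb R$ and $q=2$. Since $\iint V_\theta(E)\,dE\,d\theta\le1$, the integral in Lemma 10 is finite for almost every $E$.

For (b), take $G=G_j$, and let $\mu,\mu'$ be the restrictions of $\mu_{\theta_1},\mu_{\theta_2}$ to $G$. Let $\mu_\sigma$ be the image of $\mu\times\mu'$ under $(x,y)\mapsto x+\sigma y$. The density of its absolutely continuous part is $V_\theta^G$. We use the Fourier method for exceptional projections, due to Kaufman and Falconer; see [18].

Let $\varsigma$ be a probability measure with compact support in $(0,\infty)$ and $\varsigma(I)\le\text{const}\cdot|I|^a$, where $0<a\le1$. For the rest of this proof, constants may also depend on $j$, $q$ and $\varsigma$, but not on $\theta$.

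The bound (6) implies
$$\int_{|\xi|\le R}|\hat\mu(\xi)|^2\,d\xi\lesssim R^\epsilon\qquad(R\geq1),$$
and likewise for $\mu'$. Since $|\hat\mu'|^2$ is the transform of a measure with bounded support, it equals its convolution with a fixed Schwartz function $\phi$. For $|\xi|\asymp R$, it follows that
$$\int|\hat\mu'(\sigma\xi)|^2\,d\varsigma(\sigma)\le\int|\hat\mu'(\xi')|^2\int|\phi(\sigma\xi-\xi')|\,d\varsigma(\sigma)\,d\xi'\lesssim R^{\epsilon-a}.$$

Let $V_R$ be the smooth dyadic piece of $\mu_\sigma$ at frequencies of order $R$. Since $\hat\mu_\sigma(\xi)=\hat\mu(\xi)\hat\mu'(\sigma\xi)$, Plancherel's theorem gives
$$\int\|V_R\|_2^2\,d\varsigma\lesssim R^{2\epsilon-a}.$$
The measure $\mu_\sigma$ inherits (6) from $\mu$, so $\|V_R\|_\infty\lesssim R^\epsilon$. With $r=q/2\ge2$, we obtain
$$\iint\|V_R\|_r^r\,d\varsigma\,d\theta\lesssim R^{r\epsilon-a}.$$
If $a>r\epsilon$, the dyadic series converges in $L^r(d\varsigma\,d\theta\,dE)$. For $\varsigma$-almost every $\sigma$, the measure $\mu_\sigma$ is then absolutely continuous for almost every $\theta$, and
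$$\iint V_\theta^G(E)^{q/2}\,dE\,d\theta<\infty.$$
By Frostman's lemma, the Borel set of $\sigma$ for which this fails has dimension at most $r\epsilon\le q\epsilon$. The same bound holds for the union over $j$.

Fix $\sigma$ outside this union. The measures $\big(\int V_\theta^{G_j}(E)\,d\theta\big)dE$ increase to the density of states of $H$, because $dN(G_j)\to1$. For almost every $E$ with respect to that measure, the hypothesis of Lemma 10 therefore holds for some $j$. ∎

## 7. Excluding Bloch Waves

The last proof combines Aubry duality with Gordon's repetition argument [19], which Sütő applied to the Fibonacci chain [2].

*Proof of Theorem 3.* Suppose that the average at $\mathbf k$ stays away from zero along a subsequence. Consider the complex measures
$$|\Lambda_L|^{-1}\sum_{\mathbf n\in\Lambda_L}e^{-i\mathbf k\cdot\mathbf n}\Psi(\mathbf n)\,\delta_{\theta+\alpha\mathbf n}$$
on the torus. By Cauchy–Schwarz and equidistribution, a further subsequence converges against all Riemann integrable functions to a density $u\in L^2(\mathbb T^2)$ with $\int u\ne0$.

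Shifting $\Lambda_L$ by one site changes the averages by $O(L^{-1/2})$ times a constant depending on $\Psi$ and the test function. The eigenvalue equation therefore passes to the limit:
$$(\hat J_{k_1}\otimes I+\sigma I\otimes\hat J_{k_2})u=Eu,$$
$$(\hat J_kv)(\theta)=e^{ik}t_1(\theta)v(\theta+\alpha)+e^{-ik}t_0(\theta)v(\theta-\alpha).$$
A convolution has an atom only if both factors do. The self-adjoint operator $\hat J_{k_1}$ consequently has an eigenvector $v$, with some eigenvalue $x$. For almost every $\theta$, the function $\psi(n)=e^{ik_1n}v(\theta+n\alpha)$ solves $J_\theta\psi=x\psi$.

If the $F_j$ bonds on each side of $n$ form the same cyclic shift of $u_j$, the Cayley–Hamilton theorem gives
$$\psi(n+F_j)+\psi(n-F_j)=z_j\psi(n).$$
Each occurrence of $u_j^3$ contains about $F_j$ such sites. By (F1), the phases for which the identity holds at both $n=0$ and $n=1$ contain a set $\Theta_j$ whose measure is bounded below for large $j$.

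Since $F_j\alpha\to0$ modulo 1, translation by $\pm F_j\alpha$ tends strongly to the identity on $L^2(\mathbb T)$. Hence
$$|2\cos(k_1F_j)-z_j|^2\int_{\Theta_j}\big(|v(\theta)|^2+|v(\theta+\alpha)|^2\big)\,d\theta\to0.$$
The zero set of the integrand is invariant under the rotation, so it is null. The integrals are therefore bounded below, and $z_j-2\cos(k_1F_j)\to0$.

The right side of (2) vanishes on three consecutive numbers $2\cos(k_1F_j)$, while it equals $\lambda^2$ on three consecutive traces. This contradicts $t\ne1$. The statement about almost periodic functions follows from Parseval's identity. ∎

We close with the limits of these results. Theorems 1 and 3 hold unconditionally for the isotropic model of [3]. Theorem 2(b) allows arbitrarily small anisotropy, but we have not shown that $\sigma=1$ avoids its exceptional set. At $\sigma=1$, Theorem 2(a) proves the conjecture of [3] under the premise made there, that the spectrum is absolutely continuous. We have not proved that premise. Recent results on individual convolutions [10] require self-conformal measures of $C^2$ systems and do not apply directly.

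The constants $\rho_0$ and $\gamma$ produced by the proof are extremely small. Intermediate couplings, the particular energy $E=0$ at weak coupling, and the existence of bounded extended eigenfunctions remain undecided.
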